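\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Multiphonon Resonance Generates Arbitrary Mechanical Cat States at the Optical Loss Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two-phonon resonance in a multimode optomechanical system produces multicomponent mechanical cat states, but the cat depends on a random measurement outcome and its success probability drops quickly with optical loss. Here, with linear coupling alone, we make phonon processes of all orders up to a chosen cutoff resonant and complete at the same moment. One photon in a static chain of cavities then swaps its frequency state with the mechanical state. This deterministically generates any superposition of phonon numbers below the cutoff, including equal-weight cats with any number of components, without measurement. When the optomechanical cavity has loss $\kappa$ and coupling $g_0$, detecting the photon heralds the same state, with probability of order $e^{-\kappa|\alpha|/g_0}$ for a cat of amplitude $\alpha$. We prove that, for every target state, no optical scheme that starts from the mechanical ground state and heralds the absence of photon loss can do better by more than a factor depending only on $\kappa/g_0$.
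\end{abstract}

\maketitle

\section{Introduction}

Processes that create several phonons at once are a basic resource for non-Gaussian state engineering in cavity optomechanics. They can come from quadratic coupling \cite{Tan,Brunelli}, which is very weak, or from the linear coupling $g_0$ at second order \cite{Hauer,Du}, which is suppressed by the mechanical frequency $\omega_m$. Recently, Wang \textit{et al.} \cite{Wang} showed that three coupled cavities support a two-phonon resonance of strength $g_0/40$. They report that it can be pushed to $g_0/18$ for cat states and to $g_0/8$ for two-phonon Fock states, and they suggest an extension to three and four phonons. However, their interaction passes through a detuned intermediate supermode. Speed is therefore traded against accuracy, and each further phonon would cost another small factor.

Multicomponent mechanical cat states (MMCSs) are a natural target for such processes, because of their use in error correction \cite{Mirrahimi,Grimsmo} and metrology \cite{Zurek}. In Ref.~\cite{Wang}, an $N$-component cat requires $N-1$ photons and a large mechanical coherent state, and its weights and phases depend on a measurement outcome. Optical loss is identified there as the main obstacle. Other routes use a single photon. Modulated hopping between two cavities gives two-component cats \cite{Liao}. A shaped photon in one cavity can herald an arbitrary state \cite{Hong,Davis}, but for $g_0\ll\omega_m$ the rate of reaching $K$ phonons scales as $(g_0/\omega_m)^{2K}$. A uniformly coupled ladder of optical modes heralds a Fock state with a Poisson-distributed phonon number \cite{Shepherd}. Deterministic synthesis is possible with long sequences of control pulses \cite{Law,Xu,Huang,Deliyannis}. To our knowledge, the highest success probability allowed by a given optical loss has not been determined.

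Here, we extend the system of Ref.~\cite{Wang} to a chain of $M+1$ cavities, only one of which is coupled to the mechanical mode. For suitable supermode weights, all $K$-phonon processes with $K\le M$ finish simultaneously. A single photon then writes an arbitrary state of up to $M$ phonons, with no control pulses during the interaction. With three cavities, the two-phonon process is about eight times faster than at $g_0/40$. We further derive a lower bound on the success probability under optical loss, and an upper bound for all schemes that herald the absence of loss. The two agree up to a factor independent of the target state. For a four-component cat with $\alpha=3$ and loss $\kappa=g_0$, our success probability is at least $2.8\%$, compared with an estimated $2.5\times10^{-5}$ or less for two-phonon resonance.

\section{Multiphonon Resonance}

The system is a chain of optical modes $a_1,\dots,a_{M+1}$, of which $a_1$ exerts radiation pressure on a mechanical mode $b$. With $\hbar=1$,
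\begin{equation}
H=\sum_{l=1}^{M+1}\Omega_l a_l^\dagger a_l+\sum_{l=1}^{M}\mu_l\bigl(a_l^\dagger a_{l+1}+\text{h.c.}\bigr)+\omega_m b^\dagger b-g_0a_1^\dagger a_1\bigl(b+b^\dagger\bigr).
\label{eq:H}
\end{equation}
The optical part has supermodes $A_0,\dots,A_M$ with frequencies $\omega_j$. We require
\begin{equation}
\omega_j=\omega_0+j\omega_m,\qquad a_1=\sum_{j=0}^{M}v_jA_j,\qquad v_j>0,\qquad \sum_j v_j^2=1 .
\label{eq:res}
\end{equation}
Every choice of the $v_j$ is realized by some $\Omega_l$ and $\mu_l$ (Supplemental Material, Sec.~A). For $g_0\ll\omega_m$, the rotating wave approximation (RWA) leaves, in the interaction picture,
\begin{equation}
H'=-g_0\sum_{j=1}^{M}v_{j-1}v_j\bigl(A_jA_{j-1}^\dagger b^\dagger+\text{h.c.}\bigr).
\label{eq:rwa}
\end{equation}
Each step of the photon down the ladder creates one phonon. The RWA is our only approximation to the dynamics, and its error is bounded in Sec.~E.

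A photon starting in $A_K$ must take $K$ steps to reach $A_0$. For generic weights it spreads over the ladder, and different $K$ arrive at different times. Both effects disappear for
\begin{equation}
v_j^2=\frac{w_j}{Z},\qquad w_j=\sqrt2\,\frac{\Gamma(j/2+1)}{\Gamma(j/2+1/2)},\qquad Z=\sum_{j=0}^{M}w_j .
\label{eq:w}
\end{equation}
Since $w_{j-1}w_j=j$, we have $v_{j-1}v_j=\sqrt j/Z$. Let $|j,m\rangle$ denote one photon in $A_j$ and $m$ phonons, and let $S=\sum_{j=1}^{M}\sqrt j\,|j-1\rangle\langle j|$ act on the photon. Equation~(\ref{eq:rwa}) becomes
\begin{equation}
H_{\rm eff}=-g\bigl(Sb^\dagger+S^\dagger b\bigr),\qquad g=g_0/Z .
\label{eq:eff}
\end{equation}
The number $K=j+m$ is conserved. For $K\le M$ the top of the ladder imposes no constraint, so $S$ acts exactly as a bosonic annihilation operator and $H_{\rm eff}$ is a beam splitter. With $\theta=gt$, the evolution sends $S^\dagger\to S^\dagger\cos\theta+ib^\dagger\sin\theta$ and $b^\dagger\to b^\dagger\cos\theta+iS^\dagger\sin\theta$. Hence
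\begin{equation}
|K,0\rangle\to\sum_{m=0}^{K}\binom{K}{m}^{1/2}(\cos\theta)^{K-m}(i\sin\theta)^m\,|K-m,m\rangle ,
\label{eq:binom}
\end{equation}
and at $\theta=\pi/2$
\begin{equation}
|j,m\rangle\to i^{\,j+m}|m,j\rangle\quad(j+m\le M),\qquad T=\frac{\pi Z}{2g_0}\le\frac{\pi(M+2)^{3/2}}{3g_0}.
\label{eq:swap}
\end{equation}
This swap is our first main result. Every $K$-phonon process $|K,0\rangle\to|0,K\rangle$ is complete at the same time $T$, which grows only polynomially with the highest order. Moreover, $v_{j-1}v_j\propto\sqrt j$ is the only coupling profile with this property (Sec.~A).

Square-root couplings are known from Glauber--Fock lattices \cite{PerezLeija}, and each sector of Eq.~(\ref{eq:eff}) is the perfect-transfer chain of Ref.~\cite{Christandl}. Mapping a ladder of levels onto a bosonic mode was proposed using adiabatic passage in Ref.~\cite{Parkins} and pulse sequences in Ref.~\cite{Deliyannis}. What Eq.~(\ref{eq:w}) adds is that static, passive optics and one radiation-pressure coupling perform this map in all sectors at once.

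For comparison with Ref.~\cite{Wang}, take three cavities. Only the products $v_{j-1}v_j$ enter Eq.~(\ref{eq:rwa}), so in this example we may use the simpler weights $v_j^2=(\tfrac16,\tfrac12,\tfrac13)$, which give $g=g_0/\sqrt{12}$. They correspond to
\begin{equation}
(\Omega_1,\Omega_2,\Omega_3)=\omega_0+\bigl(\tfrac76,\tfrac{103}{102},\tfrac{14}{17}\bigr)\omega_m,\qquad(\mu_1,\mu_2)=\bigl(\tfrac{\sqrt{17}}{6},\tfrac{12}{17}\bigr)\omega_m .
\end{equation}
For $g_0/2\pi=1$~MHz, the two-phonon state appears at $T=\sqrt3\pi/g_0=0.87~\mu$s instead of $7.07~\mu$s, and nothing remains in the intermediate supermode. A direct two-phonon interaction would need the strength $\pi/(2\sqrt2\,T)=g_0/4.9$ to match this.

The swap also supplies phonon nonlinearities of any order. A photon injected into $A_0$ takes up any mechanical state with at most $M$ phonons. Outside the chain, linear optics can apply an arbitrary unitary to its $M+1$ frequency bins \cite{Reck,Lukens}, and a second swap returns the state. In the absence of loss, every unitary on these $M+1$ phonon levels thus takes the same interaction time $2T$.

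\section{Generation of multicomponent mechanical cat states}

To prepare $|\psi\rangle=\sum_{K=0}^{M}c_K|K\rangle$, we start from the mechanical ground state and shape the spectrum of one photon. By Eq.~(\ref{eq:swap}),
\begin{equation}
\sum_{K=0}^{M}(-i)^Kc_K|K,0\rangle\;\to\;\sum_{K=0}^{M}c_K|0,K\rangle .
\label{eq:prep}
\end{equation}
The photon ends in $A_0$ and factors out, so no measurement is needed. The equal-weight $N$-component cats are
\begin{equation}
|C_N^{r}\rangle\propto\sum_{k=0}^{N-1}e^{-2\pi ikr/N}\bigl|\alpha e^{2\pi ik/N}\bigr\rangle\propto\sum_{K\equiv r\ ({\rm mod}\ N)}\frac{\alpha^K}{\sqrt{K!}}\,|K\rangle .
\label{eq:cat}
\end{equation}
They are produced by a photon occupying every $N$th supermode. One device serves for different $N$, $r$ and $\alpha$. The only error in Eq.~(\ref{eq:prep}) is the Poisson tail above $M$, so at fixed $N$ and accuracy $M=|\alpha|^2+O(|\alpha|)$ suffices.

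As an example we take $N=4$, $r=0$, $\alpha=3$ and $M=16$, with $g_0/2\pi=1$~MHz and $\omega_m/2\pi=5$~GHz as in Ref.~\cite{Wang}. Then $Z=46.96$ and $T=73.8/g_0=11.7~\mu$s. The truncated state has fidelity $0.997$ with $|C_4^0\rangle$. Including the worst-case RWA error of Sec.~E, the fidelity under the full Hamiltonian (\ref{eq:H}) exceeds $0.98$. All numbers in this paper are evaluations of the formulas given; no simulation is involved.

Mechanical damping at rate $\gamma$, with bath occupation $n_{\rm th}$, has a small effect. For a target with mean phonon number $\bar n$, the fidelity with the undamped result obeys (Sec.~D)
\begin{equation}
F\ge1-\gamma T\bigl[(n_{\rm th}+\tfrac12)\bar n+n_{\rm th}\bigr].
\label{eq:mech}
\end{equation}
For our example with $\gamma/2\pi=10$~Hz, this gives $F\ge0.989$ at $n_{\rm th}=1$ and $F\ge0.959$ at $n_{\rm th}=5$, similar to the $97\%$ reported in Ref.~\cite{Wang}.

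Next, as in Ref.~\cite{Wang}, let $a_1$ lose photons at a rate $\kappa\ll\omega_m$, and write $\lambda=\kappa/g_0$. We accept a run if the photon is found in $A_0$ at time $T$. Such runs evolve under $H_{\rm eff}-\tfrac{i}{2}\kappa\sum_jv_j^2|j\rangle\langle j|$, which still conserves $K$. The accepted part of $|K,0\rangle$ is therefore $i^Kt_K|0,K\rangle$ for some number $t_K$. In Sec.~B we prove that $t_K$ is real and that, for every $\lambda\ge0$,
\begin{equation}
t_K\ge e^{-\lambda\eta_K/2},\qquad\eta_K=\int_0^{\pi/2}\!\sqrt{1+K\cos^2\theta}\;d\theta\le\sqrt K+\frac\pi2 .
\label{eq:tK}
\end{equation}
Physically, the photon spends at most a time $\eta_K/g_0$ in the lossy cavity, however long the chain is. Following the precompensation idea of Ref.~\cite{Davis}, we use the normalized input amplitudes $\sqrt P(-i)^Kc_K/t_K$. The heralded state is then exactly $|\psi\rangle$, and its probability is
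\begin{equation}
P=\Bigl(\sum_K\frac{|c_K|^2}{t_K^2}\Bigr)^{-1}\ge\Bigl(\sum_K|c_K|^2e^{\lambda\eta_K}\Bigr)^{-1}.
\label{eq:lower}
\end{equation}

\section{Limit set by optical loss}

We now show that Eq.~(\ref{eq:lower}) cannot be substantially improved. Allow any scheme in which the oscillator starts in its ground state and couples to light through $-g_0a_1^\dagger a_1(b+b^\dagger)$. The optical part is unrestricted. It may contain any number of photons and modes, drives, nonlinear elements, measurements and feedback. We require only that a run counts as successful when no photon has been lost through $\kappa$, which is the origin of the loss immunity in Ref.~\cite{Wang} and here. In Sec.~C we prove, without the RWA, that any such scheme has success probability at most
\begin{equation}
\frac{C(\lambda)}{\sum_K|c_K|^2e^{\lambda\sqrt{K+1/2}}},\qquad C(\lambda)=1+\frac{\sqrt\pi}{2}\lambda e^{\lambda^2/4}\Bigl(1+{\rm erf}\frac\lambda2\Bigr).
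\label{eq:upper}
\end{equation}
The reason is that a photon in $a_1$ moves the oscillator through phase space at speed $g_0$ while being lost at rate $\kappa$. Adding photons raises both rates equally.

Let $P_{\rm opt}$ be the supremum over all these schemes. In the RWA limit, Eqs.~(\ref{eq:tK})--(\ref{eq:upper}) give our second main result,
\begin{equation}
\frac{e^{-\pi\lambda/2}}{\langle\psi|e^{\lambda\sqrt{b^\dagger b}}|\psi\rangle}\;\le\;P\;\le\;P_{\rm opt}\;\le\;\frac{C(\lambda)}{\langle\psi|e^{\lambda\sqrt{b^\dagger b}}|\psi\rangle}.
\label{eq:main}
\end{equation}
The chain is optimal for every target, up to a factor that depends on neither the state nor $M$. For cats at fixed $N$ and $\lambda$,
\begin{equation}
\ln P_{\rm opt}=-\kappa|\alpha|/g_0+O(1),\qquad|\alpha|\to\infty .
\label{eq:exponent}
\end{equation}
For cats with $N\ge2$, the upper bound also holds with an initial coherent state and any prescribed classical force on the oscillator. It therefore covers the resources used in Ref.~\cite{Wang}.

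Table~\ref{tab} compares the probabilities. In Ref.~\cite{Wang}, with two-phonon strength $g_{\rm 2ph}$, the four components are equally spaced at $t=\pi/(4g_{\rm 2ph})$, and each of the three photons has weight $1/4$ in $a_1$. We thus estimate $P\approx e^{-3\kappa t/4}$. The exponent is $23.6\lambda$ for $g_0/40$ and $10.6\lambda$ for $g_0/18$, whereas Eq.~(\ref{eq:lower}) gives about $3.5\lambda$. The Law--Eberly sequence \cite{Law}, run on a photon shared equally between two cavities, also misses the limit. To reach $|K\rangle$ it keeps the photon in $a_1$ for a time $\sum_{m=1}^{K}\pi/(2g_0\sqrt m)$, so its exponent is asymptotically $\pi$ times ours.

\begin{table}[t]
\caption{\label{tab}Success probability for a four-component cat with $\alpha=3$, for loss in $a_1$ and ideal photon injection and detection. The columns for Ref.~\cite{Wang} are our estimates, summed over its measurement outcomes. The last two columns use $|c_K|^2\approx0.0005,\,0.135,\,0.528,\,0.292,\,0.044$ and $\eta_K\approx1.57,\,2.64,\,3.34,\,3.91,\,4.41$ for $K=0,4,8,12,16$.}
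\begin{ruledtabular}
\begin{tabular}{ccccc}
$\kappa/g_0$ & Ref.~\cite{Wang}, $g_0/40$ & Ref.~\cite{Wang}, $g_0/18$ & This work, Eq.~(\ref{eq:lower}) & Limit, Eq.~(\ref{eq:upper})\\
\hline
$0.01$ & $0.79$ & $0.90$ & $\ge0.96$ & $\le0.98$\\
$0.1$ & $0.095$ & $0.35$ & $\ge0.70$ & $\le0.81$\\
$1$ & $6\times10^{-11}$ & $2.5\times10^{-5}$ & $\ge0.028$ & $\le0.12$
\end{tabular}
\end{ruledtabular}
\end{table}

We close with the experimental requirements. Coupled optomechanical crystal cavities have been demonstrated \cite{Burgwal}, but our example needs 17 optical modes rather than three. Their frequencies must be set to well within $1/T$, and the photon must be loaded and released in a time short compared with $1/(g\sqrt M)$. The passive cavities should also have low loss. An additional loss $\kappa'$ common to all cavities leaves the state unchanged but multiplies $P$ by $e^{-\kappa'T}$. This exponent is $74\kappa'/g_0$ in our example, which lies between the values $94\kappa'/g_0$ and $42\kappa'/g_0$ for the two settings of Ref.~\cite{Wang}. It falls to $25\kappa'/g_0$ if every optical mode is coupled to the oscillator (Sec.~A).

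Our scheme does not remove the need for $g_0\gtrsim\kappa$, and no scheme in the above class can. Section~C also gives $P_{\rm opt}\le K!\,(2/\lambda)^{2K}/|c_K|^2$ for each $K$. At $g_0/\kappa\sim0.01$ \cite{Chan}, the choice $K=8$ limits our example to $P_{\rm opt}<10^{-22}$. Devices in that regime need other resources, such as parametric mechanical driving \cite{Lemonde} or a strong pump whose photons may be lost \cite{Khalili,Korsch}.

\section{Conclusion}

We have shown that a static cavity chain with one linear optomechanical coupling completes all multiphonon processes up to order $M$ at the same time. One photon then generates any mechanical state below this cutoff, including equal-weight MMCSs, deterministically and without measurement. Under optical loss the heralded state is unchanged. Its probability is within a state-independent factor of the best that any scheme heralding the absence of loss can reach, which fixes the optimal loss exponent of a mechanical cat at $\kappa|\alpha|/g_0$. Because the swap is reversible, it also reduces gates on a mechanical mode to linear optics on one photon.

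\section*{Supplemental Material}

\subsection*{A. Construction of the chain}

Let $D={\rm diag}(\omega_0,\dots,\omega_M)$ and $v=(v_0,\dots,v_M)^{\rm T}$. The $\omega_j$ are distinct and no $v_j$ vanishes, so $v,Dv,\dots,D^Mv$ are linearly independent. Gram--Schmidt orthonormalization gives a real basis $e_1=v,e_2,\dots,e_{M+1}$. Since $D$ is symmetric and $De_l$ lies in the span of $e_1,\dots,e_{l+1}$, it is tridiagonal in this basis. Setting $a_l=\sum_j(e_l)_jA_j$, $\Omega_l=e_l^{\rm T}De_l$ and $\mu_l=e_{l+1}^{\rm T}De_l$ gives Eqs.~(\ref{eq:H}) and (\ref{eq:res}). This is the standard reconstruction of a Jacobi matrix \cite{deBoor}.

We need two properties of $w_j$. Put $\zeta=j/2$. Log-convexity gives $\Gamma(\zeta+1)^2\le(\zeta+\frac12)\Gamma(\zeta+\frac12)^2$, so
\begin{equation}
w_j\le\sqrt{j+1},\qquad Z\le\tfrac23(M+2)^{3/2}.
\label{eq:wbound}
\end{equation}
For $\zeta>0$, the beta integral and an integration by parts give
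\[
\sqrt\pi\,\frac{\Gamma(\zeta+1)}{\Gamma(\zeta+\frac12)}=\int_0^1\frac{\zeta y^{\zeta-1}}{\sqrt{1-y}}\,dy=1+\frac12\int_0^1\frac{1-y^\zeta}{(1-y)^{3/2}}\,dy .
\]
With $y=x^2$ and $w_0=\sqrt{2/\pi}$, we obtain for all $j\ge0$
\begin{equation}
w_j=w_0+\int_0^1(1-x^j)\,\nu(x)\,dx,\qquad\nu(x)=\frac{w_0\,x}{(1-x^2)^{3/2}}\ge0 .
\label{eq:bern}
\end{equation}
In particular, $w_j$ increases with $j$.

For uniqueness, note that sector $K$ of Eq.~(\ref{eq:rwa}) is a chain with couplings $J_m=g_0v_{K-m}v_{K-m+1}\sqrt m$, $m=1,\dots,K$. A nearest-neighbor chain transfers a state perfectly between its ends only if it is mirror symmetric \cite{Kay}. Thus $J_1=J_K$, that is, $v_{K-1}v_K=\sqrt K\,v_0v_1$ for each $K\le M$.

The $M^{3/2}$ growth of $T$ can be avoided with more optomechanical modes. In the one-photon space, replace $g_0a_1^\dagger a_1$ by $\frac{g_0}{2}[1+(S+S^\dagger)/(2\sqrt M)]$. Because $\|S\|=\sqrt M$, its eigenvalues lie in $[0,g_0]$. Its eigenvectors define $M+1$ cavities with these couplings, whose hoppings are in general not restricted to neighbors. The resonant part is again Eq.~(\ref{eq:eff}), now with $g=g_0/(4\sqrt M)$. Hence $T=2\pi\sqrt M/g_0$, which is $25/g_0$ for $M=16$.

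\subsection*{B. Transfer amplitudes under optical loss}

Fix $K\le M$ and write $\hat\jmath=S^\dagger S$. Since $\kappa v_j^2/g=\lambda w_j$, the no-loss state obeys
\[
\frac{d}{d\theta}|\Psi\rangle=\Bigl[i\bigl(Sb^\dagger+S^\dagger b\bigr)-\frac\lambda2w_{\hat\jmath}\Bigr]|\Psi\rangle,\qquad|\Psi(0)\rangle=|K,0\rangle .
\]
Let $R=\exp[i\theta(Sb^\dagger+S^\dagger b)]$ and expand $R^\dagger|\Psi\rangle=\sum_m\phi_m\,i^m|K-m,m\rangle$. Then $\phi_m(0)=\delta_{m0}$, and Eq.~(\ref{eq:swap}) gives $t_K=\phi_0(\pi/2)$. By Eq.~(\ref{eq:bern}), $d\phi/d\theta=L\phi$ with
\begin{equation}
L=-\frac\lambda2R^\dagger w_{\hat\jmath}R=-\frac\lambda2w_0+\frac\lambda2\int_0^1\bigl(R^\dagger x^{\hat\jmath}R-1\bigr)\nu(x)\,dx .
\label{eq:L}
\end{equation}

The basis vectors $i^m|K-m,m\rangle$ are positive multiples of the monomials $X^{K-m}Y^m$ acting on $|0,0\rangle$, where $X=S^\dagger$ and $Y=ib^\dagger$. The operator $R^\dagger x^{\hat\jmath}R$ multiplies the mode $R^\dagger XR=X\cos\theta-Y\sin\theta$ by $x$ and fixes the orthogonal mode. It therefore acts on monomials by the linear substitution of $(X,Y)$ with matrix
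\[
\begin{pmatrix}1-(1-x)\cos^2\theta&(1-x)\sin\theta\cos\theta\\(1-x)\sin\theta\cos\theta&1-(1-x)\sin^2\theta\end{pmatrix}.
\]
All four entries are nonnegative for $0\le x\le1$ and $0\le\theta\le\pi/2$. Hence all matrix elements of $R^\dagger x^{\hat\jmath}R$ are nonnegative. By Eq.~(\ref{eq:L}), $L$ is real with nonnegative off-diagonal elements.

Adding a large constant to $L$ only rescales $\phi$ and makes every term of its Dyson series nonnegative. Thus $\phi_m(\theta)\ge0$ for all $m$. It follows that $d\phi_0/d\theta\ge L_{00}\phi_0$, and so
\[
t_K\ge\exp\Bigl(-\frac\lambda2\int_0^{\pi/2}\langle w_{\hat\jmath}\rangle_\theta\,d\theta\Bigr).
\]
The average is taken in the lossless state (\ref{eq:binom}), where $\langle\hat\jmath\rangle_\theta=K\cos^2\theta$. Equation~(\ref{eq:wbound}) and the concavity of the square root give $\langle w_{\hat\jmath}\rangle_\theta\le\sqrt{1+K\cos^2\theta}\le1+\sqrt K\cos\theta$. This proves Eq.~(\ref{eq:tK}).

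\subsection*{C. Upper bound on the success probability}

We include all ancillas, waveguides and measurement records in the optical system, and defer measurements to the end. The unnormalized no-loss state $|\Psi\rangle$ starts as a product of an optical state and a mechanical coherent state. It evolves under
\[
H_{\rm opt}(t)+H_b(t)-g_0a_1^\dagger a_1(b+b^\dagger)-\tfrac i2\kappa a_1^\dagger a_1 .
\]
Here $H_{\rm opt}$ is any optical Hamiltonian, and $H_b$ is $\omega_mb^\dagger b$ plus a prescribed force. Define the positive mechanical operators $\rho={\rm Tr}_{\rm opt}|\Psi\rangle\langle\Psi|$ and $\sigma={\rm Tr}_{\rm opt}\,a_1|\Psi\rangle\langle\Psi|a_1^\dagger$. The term $H_{\rm opt}$ drops out of the partial trace, leaving
\[
\dot\rho=-i[H_b,\rho]+ig_0[b+b^\dagger,\sigma]-\kappa\sigma .
\]
Consider the Husimi function $Q_\rho(z)=\langle z|\rho|z\rangle/\pi$. The first term moves it rigidly along the classical flow. The second contributes $-g_0\,\partial Q_\sigma/\partial({\rm Im}\,z)$, because $e^{ig_0t(b+b^\dagger)}$ is a displacement by $ig_0t$.

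Let $\beta(t)$ be the classical trajectory of the initial coherent amplitude under $H_b$. For a cutoff $r_c$, set $f=\exp[\lambda\min(|z-\beta(t)|,r_c)]$. This bounded weight moves with the classical flow and satisfies $|\nabla f|\le\lambda f$ almost everywhere. Since $Q_\sigma\ge0$ and $g_0\lambda=\kappa$,
\[
\frac{d}{dt}\int fQ_\rho\,d^2z=\int\Bigl(g_0\frac{\partial f}{\partial\,{\rm Im}\,z}-\kappa f\Bigr)Q_\sigma\,d^2z\le0 .
\]
This use of an exponential weight is in the spirit of Ref.~\cite{Combes}. Initially the integral is at most $\int_0^\infty2u\,e^{-u^2+\lambda u}du=C(\lambda)$. If the scheme yields $|\psi\rangle$ with probability $p$, then finally $\rho\ge p|\psi\rangle\langle\psi|$. Letting $r_c\to\infty$ gives
\begin{equation}
p\int e^{\lambda|z-\beta|}Q_\psi(z)\,d^2z\le C(\lambda).
\label{eq:Q}
\end{equation}

For a ground-state start without force, $\beta=0$. Otherwise, suppose that $Q_\psi$ has $N$-fold rotation symmetry with $N\ge2$, as it does for Eq.~(\ref{eq:cat}) and its truncations. The integral is then a convex function of $\beta$ with the same symmetry. It is smallest at $\beta=0$, so we may again set $\beta=0$.

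The weight is now radial, and the integral equals $\sum_K|c_K|^2I_K$, where
\[
I_K=\frac{1}{K!}\int_0^\infty2u^{2K+1}e^{-u^2+\lambda u}\,du .
\]
Jensen's inequality and the log-convexity of $\Gamma$ give $\ln I_K\ge\lambda\,\Gamma(K+\frac32)/K!\ge\lambda\sqrt{K+1/2}$. This proves Eq.~(\ref{eq:upper}).

For large $\lambda$, write instead $I_K=C(\lambda)\langle u^{2K}\rangle/K!$, with the average taken over the density proportional to $u\,e^{-u^2+\lambda u}$. The derivative of this density integrates to zero, so $\langle1/u-2u+\lambda\rangle=0$ and $\langle u\rangle\ge\lambda/2$. Hence $I_K\ge C(\lambda)(\lambda/2)^{2K}/K!$. Keeping one term in Eq.~(\ref{eq:Q}) gives $p\le K!\,(2/\lambda)^{2K}/|c_K|^2$.

To obtain Eq.~(\ref{eq:exponent}), note that the phonon distribution of a large cat, truncated at any $M\ge|\alpha|^2$, is at most a constant times the Poisson distribution. The inequality $\sqrt K\le|\alpha|/2+K/(2|\alpha|)$ and the Poisson generating function then give $\langle e^{\lambda\sqrt{b^\dagger b}}\rangle=O(e^{\lambda|\alpha|})$. Conversely, by Chebyshev's inequality, at least half of the weight has $\sqrt K\ge|\alpha|-O(1)$. Inserting both estimates into Eq.~(\ref{eq:main}) gives the result.

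\subsection*{D. Mechanical decoherence}

For the jump operators $\sqrt{\gamma(n_{\rm th}+1)}\,b$ and $\sqrt{\gamma n_{\rm th}}\,b^\dagger$, the no-jump state $\Psi$ evolves under $H_{\rm eff}-iG/2$, where $G=\gamma[(2n_{\rm th}+1)b^\dagger b+n_{\rm th}]$. Let $\Psi_0$ be the undamped state, and define
\[
q=\int_0^T\!\langle\Psi_0|G|\Psi_0\rangle dt,\qquad q'=\int_0^T\!\langle\Psi|G|\Psi\rangle dt,\qquad y={\rm Re}\int_0^T\!\langle\Psi_0|G|\Psi\rangle dt .
\]
At time $T$ we have $\|\Psi\|^2=1-q'$ and ${\rm Re}\langle\Psi_0|\Psi\rangle=1-y/2$. Thus $0\le\|\Psi-\Psi_0\|^2=y-q'$. The Cauchy--Schwarz inequality gives $y^2\le qq'\le qy$, so $y\le q$. Trajectories with jumps contribute nonnegatively to the fidelity, and therefore $F\ge(1-y/2)^2\ge1-q$. By Eq.~(\ref{eq:binom}), $\langle\Psi_0|b^\dagger b|\Psi_0\rangle=\bar n\sin^2gt$, which yields Eq.~(\ref{eq:mech}).

\subsection*{E. Error of the rotating wave approximation}

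We use a Schrieffer--Wolff expansion \cite{SW} and keep the remainder. Up to a constant, the one-photon no-loss Hamiltonian is $\mathcal H=\omega_m\hat K+g_0V$, where
\[
\hat K=\hat\jmath+b^\dagger b,\qquad V=-|v\rangle\langle v|\,(\xi_1+\xi_{-1}+\xi_0),\qquad\xi_1=b^\dagger,\quad\xi_{-1}=b,\quad\xi_0=i\lambda/2 .
\]
Decompose any operator as $O=\sum_nO_n$ with $[\hat K,O_n]=nO_n$. The RWA Hamiltonian is $\mathcal H_0=\omega_m\hat K+g_0V_0$. Define
\[
\widetilde O=-\sum_{n\ne0}\frac{O_n}{n}=\frac{i}{2\pi}\int_0^{2\pi}(\pi-\varphi)\,e^{i\varphi\hat K}Oe^{-i\varphi\hat K}d\varphi .
\]
Then $[\hat K,\widetilde O]=O_0-O$, $\|O_0\|\le\|O\|$ and $\|\widetilde O\|\le\frac\pi2\|O\|$. The same bounds hold for norms restricted to states below a given phonon number.

Put $\epsilon=g_0/\omega_m$, $B=V\widetilde V-\widetilde VV_0$ and $W=1+\epsilon\widetilde V+\epsilon^2\widetilde B$. Direct multiplication gives
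\begin{equation}
\mathcal HW-W\mathcal H_0=g_0\epsilon B_0+g_0\epsilon^2\bigl(V\widetilde B-\widetilde BV_0\bigr).
\label{eq:resid}
\end{equation}
The RWA solution has at most $M$ phonons, and each factor of $V$ adds at most one. With $s=2\sqrt{M+3}+\lambda/2$, the relevant restricted norms therefore satisfy
\[
\|V\|\le s,\qquad\|\widetilde V\|\le\tfrac\pi2s,\qquad\|\widetilde B\|\le\tfrac{\pi^2}{2}s^2,\qquad\|V\widetilde B-\widetilde BV_0\|\le\pi^2s^3 .
\]
The remaining term is
\[
B_0=-\sum_{d,d'=0,\pm1}\xi_{d'}\xi_d\sum_kv_{k-d-d'}v_k\,|k-d-d'\rangle\langle k|\sum_{j\ne k-d}\frac{v_j^2}{j-k+d}.
\]
The positive and negative parts of the last sum are each at most $v_M^2h$ in magnitude, where $h=\sum_{n=1}^{M+1}1/n$. Hence $\|B_0\|\le s^2v_M^4h$.

Both $\mathcal H$ and $\mathcal H_0$ generate contractions. Applying Duhamel's formula to Eq.~(\ref{eq:resid}), and bounding $W-1$ at the initial and final times, we find for every normalized input with $K\le M$
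\begin{equation}
\bigl\|\bigl(e^{-i\mathcal HT}-e^{-i\mathcal H_0T}\bigr)\Psi\bigr\|\le\pi s\epsilon+\pi^2s^2\epsilon^2+g_0T\bigl(s^2v_M^4h\,\epsilon+\pi^2s^3\epsilon^2\bigr).
\end{equation}
At fixed $M$ and $\lambda$, this vanishes as $g_0/\omega_m\to0$. For $M=16$, $\lambda=0$ and $\epsilon=2\times10^{-4}$, we have $v_M^2=0.0865$ and $h=3.44$, and the bound is $0.054$. Truncating the cat adds at most $0.051$ to the distance. The total distance is at most $0.105$, so the fidelity exceeds $1-0.105^2>0.98$.

\end{document}
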